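\documentclass[pra,aps,reprint,amsmath,amssymb]{revtex4-2}

\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\nth}{\bar n_{\mathrm{th}}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{Near-optimal quantum gate between Rydberg atoms in a thermal microwave cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gates between distant atoms in a thermal microwave cavity are limited by Rydberg decay and cavity noise. In terms of the thermal cooperativity $C$, the best known error is of order $\ln C/C$. We construct a deterministic two-atom gate with error $O(\log^*\!C/C)$, where $\log^*$ is the iterated logarithm. We also show that, with one or more thermal photons, every protocol has an error at least of order $1/C$. The gate is teleported through a heralded Bell pair. False heralds are cancelled by interference with excitation paths that act identically on the cavity but are rarely occupied. The result is asymptotic in $C$ and assumes ideal local control of each atom.
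\end{abstract}

\maketitle

The large dipole moments of Rydberg transitions allow atoms millimeters apart to interact through one mode of a microwave resonator \cite{PF}, and Rydberg atoms have been coupled to superconducting resonators in the laboratory \cite{Morgan,Kaiser}. At a temperature of a few kelvin, such a mode holds $\nth\gtrsim1$ thermal photons. S\'ark\'any, Fort\'agh and Petrosyan \cite{SFP}, adapting an ion-trap scheme \cite{SM99}, showed that two interfering excitation paths give a gate that is nearly independent of the photon number. They estimated its error from the Rydberg decay and dephasing during the gate time, which grows as $\sqrt{\nth}/g$ for atom-cavity coupling $g$.

Independence of the photon number does not remove the noise that enters the cavity during the gate. For photon loss rate $\kappa$ and Rydberg decay rate $\Gamma$, define
\begin{equation}
\tau_0=\frac{(2\nth+1)\kappa}{g^2},\qquad C=\frac{1}{\Gamma\tau_0}.
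\end{equation}
The field radiated by one atom emerges from the noise in a time of order $\tau_0$, and $C$ is the thermal cooperativity. Known dispersive and geometric-phase gates \cite{Schuetz,Jandura}, including the recent Rydberg gates of Ref.~\cite{Kendall}, have errors of order $C^{-1/2}$ at best. Errors of order $1/C$ are known for dissipative state preparation and heralded gates \cite{Kastoryano,Borregaard}, but with a cavity at zero temperature. For a hot mode, the best scaling known to us is $\ln C/C$, due to Rosenfeld \textit{et al.} \cite{Rosenfeld} (see also \cite{SM03}). They herald a Bell pair by verifying that two qubits exert no net force on the mode, and then teleport the gate. The logarithm arises because a false-herald probability of $1/C$ requires watching the mode for a time of order $\tau_0\ln C$.

Here we show that the atoms need not be excited for that long. We construct a deterministic gate whose mean Rydberg excitation time is $O(\tau_0\log^*\!C)$ and whose error is $O(\log^*\!C/C)$. The iterated logarithm $\log^*\!C$ is the largest $j$ for which the $j$-fold logarithm $\ln^{(j)}C$ is at least 1. It grows more slowly than $\ln\ln C$ or any fixed number of nested logarithms. A lower bound shows that, for $\nth\ge1$, at most this last factor can still be gained.

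We take the force test and the use of teleportation from Ref.~\cite{Rosenfeld}, and measure cost by the integrated Rydberg population, as in Ref.~\cite{Doultsinos}. Our approach was suggested by results of Belovs, Jeffery and Yolcu \cite{Belovs}, who removed the logarithm from error reduction for unitary oracles by charging each query according to its probability weight. Their method needs the same unitary at every call, whereas thermal noise is new at every instant. Our new ingredient is a family of local paths that cancels errors for every realization of the noise, passing them on from one scale to the next in the manner of Nash's iteration \cite{Nash}. An iterated logarithm also occurs in Gidney's purification protocol \cite{Gidney}, but there it counts storage qubits, not uses of the noisy link.

Consider two atoms, each with a ground state $\ket g$ and Rydberg states $\ket r,\ket a$ whose transition is resonant with the cavity. Each atom also has an internal register, such as a nuclear spin, that does not couple to the cavity. It holds the data qubit and some auxiliary labels. Let $X_i,Y_i,Z_i$ be the Pauli operators on the Rydberg states of atom $i$, with $X+iY=2\ket a\bra r$, and let $P_i$ project onto these states. With $\hbar=1$ and cavity operator $\hat c=(x+ip)/\sqrt2$, we have in the rotating frame
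\begin{align}
H&=g\sum_i\big(\hat c\ket a_i\bra r+\mathrm{H.c.}\big)
=\frac g{\sqrt2}\sum_i(xX_i-pY_i),\nonumber\\
\dot\rho&=-i[H,\rho]+\kappa(\nth+1)\D[\hat c]\rho+\kappa\nth\D[\hat c^\dagger]\rho\nonumber\\
&\quad-\tfrac12\Gamma\{P_1+P_2,\rho\},\label{master}
\end{align}
where $\D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. The trace lost through the last term counts as failure: a single decay destroys the data. For the upper bound, this also covers the Rydberg dephasing of Ref.~\cite{SFP} if its jump rate is added to $\Gamma$.

We allow instantaneous, error-free operations and measurements on each atom, classical communication, and read-out of the quadrature $p$. Below we show how probe atoms can replace the read-out. The error $\varepsilon$ is one minus the process fidelity with the \textsc{cphase} gate, without postselection. We prove that, for $C\ge400$ and any initial cavity state, there is a protocol with
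\begin{equation}
\varepsilon\le K\,\frac{\log^*\!C}{C},\label{upper}
\end{equation}
where $K$ is a numerical constant. Conversely, for $\nth>0$, every protocol without prior entanglement obeys
\begin{equation}
\varepsilon\ge\bigg[\frac{2-\sqrt2}{2+\sqrt{(2+1/\nth)C}}\bigg]^2,\label{lower}
\end{equation}
which exceeds $1/(41C)$ for $\nth,C\ge1$.

One Bell pair $\ket\Phi=(\ket{00}+\ket{11})/\sqrt2$, local operations and two classical bits implement \textsc{cphase} exactly \cite{Eisert}. Fidelity cannot decrease under this fixed map. To prove Eq.~(\ref{upper}) it therefore suffices to prepare $\ket\Phi$ in the auxiliary labels with fidelity $1-\varepsilon$, counting the decay in all attempts.

We first make the atoms exert forces that depend on their labels. By $\pi$ pulses, cycle an atom through the frames $1,X,Y,Z$, spending a fraction $(1+f)/4$ of the time in each of the first two and $(1-f)/4$ in each of the others, with $|f|\le1$. The $pY$ term averages to zero and the $xX$ term is multiplied by $f$ \cite{Viola}. We work in the limit of rapid cycling, in which this average is exact. An atom in $(\ket a+\ket r)/\sqrt2$ then exerts the force $f$, which may be conditioned on its register. An atom in $\ket g$ exerts no force and does not decay.

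Let the forces be integer multiples of a unit $1/S$, with sum $W/S$. Then $H=gWx/(\sqrt2S)$, and $p$ obeys
\begin{equation}
dp=-\Big(\frac\kappa2p+\frac{gW}{\sqrt2S}\Big)dt+\sqrt{\kappa(\nth+\tfrac12)}\,d\xi,\label{OU}
\end{equation}
where $\xi$ is a Wiener process. The values of $p$ at different times commute, so reading them does not alter Eq.~(\ref{OU}).

To test whether $W=0$, divide a time $\tau$ into $\lceil\kappa\tau\rceil$ equal steps $\Delta t\le1/\kappa$. Take fresh readings $M,M'$ of $p$ at the two ends of each step. As in Ref.~\cite{Rosenfeld}, we assume that the Gaussian read-out noise is smaller than the diffusion in one step; a variance of at most $(2\nth+1)\kappa\Delta t/4$ per reading suffices. The differences $M'-e^{-\kappa\Delta t/2}M$ are independent Gaussian variables. Each has variance at most $g^2\tau_0\Delta t$, and a mean proportional to $W$ with modulus at least $g|W|\Delta t/(2S)$. The test passes if their sum has modulus below $g\tau/(4S)$. Choosing $\tau=32S^2m\tau_0$, the Gaussian tail bound gives
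\begin{equation}
\Pr(\mathrm{pass}|0)\ge1-e^{-m},\quad\Pr(\mathrm{pass}|W\ne0)\le e^{-m}.\label{test}
\end{equation}
We call $m$ the strength of the test.

The probability of passing is even in $W$ and independent of the cavity state. Describe the cavity, bath, detectors and all discarded labels by one state vector, which we call the environment. A passed test acts on it as $\sqrt{\Pr(\mathrm{pass}|W)}$ times an isometry that depends on the atoms \emph{only through $W$}. Atomic configurations with the same history of total forces therefore remain exactly coherent at any temperature.

\begin{table}[t]
\caption{Two-stage example. Each entry lists the forces in the two stages ($S=2$) and the state onto which the path is finally mapped. A dot means that the atom stays in $\ket g$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lll}
 & Atom 1 & Atom 2\\ \hline
Short paths & $(-1,\,\cdot\,)\to\ket0$ & $(+1,\,\cdot\,)\to\ket0$\\
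 & $(+1,\,\cdot\,)\to\ket1$ & $(-1,\,\cdot\,)\to\ket1$\\
Long paths & $(0,-1)\to\ket0$ & $(-2,+1)\to-\ket1$\\
 & $(0,+1)\to\ket1$ & $(+2,-1)\to-\ket0$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} illustrates how we use this coherence. Each atom starts in an equal superposition of four paths. After two passed tests, local filters recombine the paths, as in a linear combination of unitaries \cite{Childs}. The short paths give $\ket{00}+\ket{11}$ with force history $(0,0)$, and the false heralds $\ket{01}$ and $\ket{10}$ with histories $(\mp2,0)$. Two pairs of long paths give these same false heralds, with the same histories and the opposite sign, and cancel them. All remaining pairs are unbalanced in the second stage, so a second test of strength $\ln C$ suppresses them to $1/C$. Every pair containing a long path is also unbalanced in the first stage. If the first test has strength $\ln\ln C$, the atoms are thus excited during the second with probability at most $1/\ln C$. The mean excitation time is then $O(\tau_0\ln\ln C)$.

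We now iterate the cancellation. Let $J=\log^*\!C$. An attempt consists of an entry step and $J$ stages, each divided into $8J$ time slots. A path of length $j$ specifies an entry force, integer forces in stages $1,\dots,j$, an output bit and a real coefficient. After stage $j$ the atom stays in $\ket g$. Paths of length zero are called short and have entry forces $\pm1$. The long paths of atoms 1 and 2 have entry forces in
\[
U=\{\pm2,\pm3\}\quad\text{and}\quad V=\{\pm4,\pm5,\pm7\},
\]
respectively. The total entry force $W_0$ can thus vanish only if both paths are short. Every nonzero value of $W_0$ is a sum of elements of $U$ and $V$, since $1,\dots,10$ equal $4-3$, $4-2$, $5-2$, $7-3$, $7-2$, $4+2$, $4+3$, $5+3$, $7+2$, $7+3$.

Atom 1 has paths $k$ with bits $\alpha_k$, coefficients $A_k$ and stage forces $\mathbf u_k$. Its short paths $k=-1,0$ have entry forces $-1,+1$, bits $0,1$, $A_k=1$ and $\mathbf u_k=0$. For each $j=1,\dots,J$ it has eight paths $k=8j-7,\dots,8j$ of length $j$, one for each combination of a bit and an entry force in $U$. These have $A_k=2^j$, and $\mathbf u_k$ is a unit force in slot $k$ of each of the stages $1,\dots,j$, and zero elsewhere.

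Atom 2 has paths $\mu$ with bits $\beta_\mu$ and coefficients $B_\mu$. Each has a partner $k(\mu)$ of the same length, and stage forces $\mathbf w_\mu-\mathbf u_{k(\mu)}$. The total stage forces of a pair $(k,\mu)$ are then
\begin{equation}
\mathbf W=\mathbf u_k-\mathbf u_{k(\mu)}+\mathbf w_\mu.\label{history}
\end{equation}
We call the pair matched if $k=k(\mu)$ and crossed otherwise. Its length is that of its longer path, and its history is $(W_0,\mathbf W)$. The two short paths of atom 2 have entry forces opposite to those of their partners $k=-1,0$, the same bits as their partners, $B_\mu=1$ and $\mathbf w_\mu=0$.

The long paths of atom 2 are defined successively for $j=0,\dots,J-1$. Take each crossed pair $(k,\mu)$ of length $j$, with history $(W_0,\mathbf W)$. Since $W_0\ne0$, we can write $W_0=y+y'$ with $y\in U$, $y'\in V$. Let $k'$ be the path of length $j+1$ with bit $\alpha_k$ and entry force $y$. Add a path $\mu'$ with partner $k'$, entry force $y'$, and
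\begin{equation}
\mathbf w_{\mu'}=\mathbf W,\quad\beta_{\mu'}=\beta_\mu,\quad B_{\mu'}=-A_kB_\mu/A_{k'}.\label{rule}
\end{equation}
This family has three properties.

(i) The matched pair $(k',\mu')$ has the same history and bits as $(k,\mu)$, and the opposite product of coefficients. Every long matched pair arises once in this way. Hence all pairs cancel except the two short matched pairs and the crossed pairs of length $J$.

(ii) A crossed pair of length $j$ is unbalanced in each of the stages $1,\dots,j$. Indeed, induction with Eqs.~(\ref{history}) and (\ref{rule}) shows that, for $\mu$ of length $j\ge1$, the entries of $\mathbf w_\mu$ have modulus at most $j-1$ and vanish beyond stage $j-1$ and beyond slot $8(j-1)$. For a crossed pair of length $j\ge1$, the larger of $k$ and $k(\mu)$ exceeds $8(j-1)$. In that slot, Eq.~(\ref{history}) equals $\pm1$ in each of the first $j$ stages. By (i), a matched pair of length $j$ is then unbalanced in stages $1,\dots,j-1$. All stage forces have modulus at most $J$, so we can take $S=J$.

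(iii) Both $\sum|A_k|$ and $\sum|B_\mu|$ are at most $2^{5J}$. The sum of $|A_k|$ up to length $j$ is below $2^{j+4}$, and $A_{k'}=2^{j+1}$. Each round of Eq.~(\ref{rule}) therefore multiplies $\sum|B_\mu|$ by at most 9, giving $\sum|B_\mu|\le2\cdot9^J$.

Preparing these superpositions directly would reduce the success probability by a factor exponential in $J$. The entry step avoids this loss by amplifying the long paths in advance. Put $h_y=1$ for $|y|=1$ and $h_y=2$ otherwise. A \emph{seed of order $N$} is a procedure that takes any environment state $\ket E$ to the normalized state
\begin{equation}
\sum_{y,y'}(h_yh_{y'})^Ns_{y+y'}\,\ket{y,y'}\,Q_{y+y'}\ket E.\label{seed}
\end{equation}
Here $y,y'$ run over the entry forces of the two atoms, the $Q_W$ are isometries, and the nonnegative numbers $s_W=s_{-W}$ obey $s_W\le2^{-7N}s_0$ for $W\ne0$. Of the 48 terms, 46 have $y+y'\ne0$. Since $2s_0^2\le1$, their total weight is
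\begin{equation}
\eta_N\le46\cdot16^N2^{-14N}s_0^2\le23\cdot2^{-10N}.\label{eta}
\end{equation}

For a seed of order 1, each atom prepares a fresh label in a state proportional to $\sum_yh_y\ket y$ and exerts the force $y$, with $S=7$. We apply a test of strength 10, lasting $\tau_e=15680\,\tau_0$. If it fails, these labels are discarded and we try again. The two unnormalized label states have squared norms 18 and 26, so a try succeeds with probability at least $2(1-e^{-10})/468$. A failed try acts on the environment as a fixed multiple of an isometry, independently of the labels kept. The result has the form (\ref{seed}), because $e^{-10}/(1-e^{-10})<2^{-14}$.

Two seeds of order $N$ are merged by a parity check, as in recurrence purification \cite{Bennett}. Each atom measures whether its two labels are equal, opposite or neither. If both atoms find ``equal'' or both find ``opposite'', each erases its now redundant second label by a unitary. Otherwise both seeds are made anew. In the retained terms the total forces of the two seeds are $W$ and $\pm W$, with the sign fixed by the outcome. The amplitudes are therefore proportional to $(h_yh_{y'})^{2N}s_W^2$, and the environment still depends only on $W$. This is a seed of order $2N$.

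The check always succeeds on terms that are balanced in both seeds, so its success probability is at least $1-2\eta_N$. By Eq.~(\ref{eta}), the product of these probabilities over $N=1,2,4,\dots$ exceeds $0.95$. A seed whose order $N$ is a power of two thus takes fewer than $250N$ tries on average. During a try both atoms are excited in every term. Decay there is an event of probability at most $2\Gamma\tau_e$ that does not distort the surviving state, and we add it to the error separately.

An attempt now proceeds as follows. Make a seed whose order is the power of two with $5J\le N<10J$, and put $G=2^N$. Atom 1 identifies the labels $y=\pm1$ with its short paths. It maps every other $\ket y$ to $\sum_k\sqrt{|A_k|/G}\,\ket k$, summed over the long paths with entry force $y$. The $J$ stages are then run. Finally, atom 1 applies the filter
\begin{equation}
\frac12\sum_{k\ \mathrm{short}}\ket{\alpha_k}\bra k+\frac12\sum_{k\ \mathrm{long}}\mathrm{sgn}(A_k)\sqrt{\frac{|A_k|}G}\,\ket{\alpha_k}\bra k.\label{filter}
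\end{equation}
Atom 2 does the same with $B_\mu$ and $\beta_\mu$. By (iii), both maps have norm at most 1, so each can be realized as one outcome of a local measurement. Any other outcome, or any failed test in the stages, ends the attempt at once and starts a new one.

For the stages we choose
\begin{equation}
m_j=\ln^{(J+1-j)}C,\qquad q_j=e^{-m_j}.
\end{equation}
Then $1\le m_1<e$, $q_{j-1}m_j=1$, $q_J=1/C$ and $\sum_jq_j<0.44$. Each slot of stage $j$ is tested with strength $m_j+\ln(8J)$. A balanced stage then fails, and an unbalanced one passes, with probability at most $q_j$. The stage lasts $\tau_j\le1024J^4m_j\tau_0$.

Only pairs containing a long path are excited during the stages, and their total weight is at most $\eta_N$. By (ii), a pair excited in stage $j$ reaches it with probability at most $q_1\cdots q_{j-1}$. The probability of decay during the stages is therefore at most
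\begin{equation}
\lambda=2\Gamma\eta_N\sum_{j=1}^J\tau_j\prod_{i<j}q_i\le\frac{10240\,J^4\eta_N}{C}\le\frac1C.\label{lambda}
\end{equation}
Here we used $\sum_jm_j\prod_{i<j}q_i\le e+\sum_{l\ge0}e^{-l}<5$, and Eq.~(\ref{eta}) with $N\ge5J$.

For each long path, the factor $G$ in Eq.~(\ref{seed}) cancels the two factors $G^{-1/2}$ of the local maps. The unnormalized state of an accepted attempt is thus
\begin{equation}
\frac14\sum_{k,\mu}A_kB_\mu\,e^{-\Gamma t_{k\mu}/2}\,\ket{\alpha_k\beta_\mu}\ket{E_{W_0,\mathbf W}}.\label{out}
\end{equation}
Here $t_{k\mu}$ is the summed excitation time of the two paths in the stages. The environment vector, which includes $s_{W_0}$, depends only on the history.

Set the damping factors in Eq.~(\ref{out}) to 1 for the moment. By (i), two contributions remain. The short matched pairs give a term proportional to $\ket\Phi$, with squared norm at least $(1-\eta_N)(1-\sum_jq_j)/16\ge1/32$. The crossed pairs of length $J$ give a term with squared norm at most $q_J=1/C$. This follows from (ii), because different pairs are orthogonal before the filters, and the filters cannot increase a norm. For the same reason, and since $(1-e^{-z})^2\le z$, restoring the damping adds a vector of squared norm at most $\lambda/2$.

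The state (\ref{out}) thus differs from its $\ket\Phi$ term by a vector of squared norm at most $2/C+\lambda\le3/C$. For $C\ge400$, an attempt is accepted with probability at least $1/64-3/C\ge1/128$, whatever the cavity state. At most 128 attempts are needed on average. Adding the decay in the seeds, the decay in the stages and the false heralds, we obtain
\begin{equation}
\varepsilon\le128\Big(500N\,\Gamma\tau_e+\frac1C+\frac3C\Big).
\end{equation}
Since $N<10J$ and $\Gamma\tau_e=15680/C$, this proves Eq.~(\ref{upper}). The mean duration of the gate is $O(J^4\tau_0\ln C)$, but its mean excitation time is only $O(J\tau_0)$.

The tests can also be made with Rydberg probe atoms, whose loss is harmless, in place of a microwave detector. A probe is cycled so that its coupling is $gf(t)pY/\sqrt2$ for a time $T=3(\tau_0+1/g)$. This leaves Eq.~(\ref{OU}) unchanged and produces a Ramsey phase $\phi=\sqrt2g\int fp\,dt$. Choose
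\[
f=\frac\kappa2b-\dot b,\qquad b(t)=\frac{\pi^2}{8g^2T}\sin\frac{\pi t}T,
\]
for which $|f|<1$. Integration by parts in Eq.~(\ref{OU}) shows that $\phi$ is Gaussian, with mean $-\pi W/(4S)$ and variance $\pi^4\tau_0/(128T)<0.26$, independently of the cavity state.

Detection of the probe gives $\pm1$ with mean $\sin\phi$, and we score a lost probe as 0. For $\Gamma T\le1/2$, the mean score vanishes if $W=0$ and has modulus at least $1/(4S)$ if $0<|W|\le2S$. Average the scores of $\lceil256S^2m\rceil$ successive probes and pass if the modulus is below $1/(8S)$. Hoeffding's inequality then gives Eq.~(\ref{test}) for $m\ge1$. Hence Eq.~(\ref{upper}) also holds with probe atoms, with a larger $K$ and with $1/C$ replaced by $1/C+\Gamma/g$.

We turn to the lower bound (\ref{lower}). It uses the known fact that a sufficiently noisy bilinear interaction can be simulated by measurement and feedback \cite{Kafri,Li}. Separate atom 1 from the rest of the system, on which we now allow arbitrary operations. Let $R$ and $L$ be Hermitian operators on opposite sides. Continuously measuring $R$ and feeding the signal back through $L$ gives the generator $-i[RL,\cdot\,]+\D[R-iL]$ \cite{WM}. Adding the process with $R$ and $L$ exchanged gives
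\begin{equation}
-2i[RL,\cdot\,]+2\D[R]+2\D[L],\label{locc}
\end{equation}
which therefore creates no entanglement.

The cavity dissipator in Eq.~(\ref{master}) equals $\kappa\D[\hat c]+\kappa\nth(\D[x]+\D[p])$. Put $\Lambda=g^2/(\kappa\nth)$. Use Eq.~(\ref{locc}) with $R=\sqrt{\kappa\nth/2}\,x$ and $L=\sqrt\Lambda X_1/2$, and again with $x\to p$ and $X_1\to-Y_1$. It follows that any protocol leaves atom 1 unentangled with the rest once the fictitious noise $\frac12\Lambda(\D[X_1]+\D[Y_1])$ is added to Eq.~(\ref{master}).

Let each data qubit start maximally entangled with a local reference. The process fidelity is the overlap with the ideal output, which has two equal Schmidt coefficients. With the fictitious noise this overlap is at most $1/2$. The same bound holds for the part of the state in which no fictitious jump has occurred. Since $X_1^2=Y_1^2=P_1$, that part evolves as in the real protocol, with an additional damping $-\frac12\Lambda P_1$.

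Let $\psi$ and $\chi$ be purifications of the real state and of this part, with all baths and measurement records retained. Operations common to both cannot increase their distance, so
\[
\frac d{dt}\|\psi-\chi\|^2\le\Lambda\,\mathrm{Re}\,\bra{\psi-\chi}P_1\ket\chi\le\frac\Lambda4\|P_1\psi\|^2.
\]
The decay probability $\Gamma\int\|P_1\psi\|^2dt$ is at most $\varepsilon$. Projecting onto the ideal output and using the triangle inequality, we find
\[
1-\sqrt\varepsilon\le\sqrt{1-\varepsilon}\le\frac1{\sqrt2}+\frac12\sqrt{\Lambda\varepsilon/\Gamma}.
\]
With $\Lambda/\Gamma=(2+1/\nth)C$, this is Eq.~(\ref{lower}).

In summary, for $\nth\ge1$ the smallest error of a gate between two Rydberg atoms in a thermal cavity lies between constant multiples of $1/C$ and $\log^*\!C/C$. The gain over $\ln C/C$ is asymptotic. Our estimates give $K\approx10^{10}$, and the parameters of Ref.~\cite{SFP} ($g=2\pi\times10\,$MHz, $1/\kappa=1\,\mu$s, $\nth=5$, $\Gamma=3\times10^3\,$s$^{-1}$) give $C\approx10^5$, where a single test remains the better choice. The scheme also needs a register whose size grows with $\log^*\!C$, and it relies on ground states that do not decohere. It brings no advantage for qubits that dephase at all times, such as the spins of Ref.~\cite{Rosenfeld}. It remains open whether the factor $\log^*\!C$ can be removed, and whether the cancellation can be made useful at moderate cooperativity.

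\begin{thebibliography}{99}
\bibitem{PF} D. Petrosyan and M. Fleischhauer, Phys. Rev. Lett. \textbf{100}, 170501 (2008).
\bibitem{Morgan} A. A. Morgan and S. D. Hogan, Phys. Rev. Lett. \textbf{124}, 193604 (2020).
\bibitem{Kaiser} M. Kaiser \textit{et al.}, Phys. Rev. Research \textbf{4}, 013207 (2022).
\bibitem{SFP} L. S\'ark\'any, J. Fort\'agh, and D. Petrosyan, Phys. Rev. A \textbf{92}, 030303(R) (2015), arXiv:1509.03444.
\bibitem{SM99} A. S\o rensen and K. M\o lmer, Phys. Rev. Lett. \textbf{82}, 1971 (1999).
\bibitem{Schuetz} M. J. A. Schuetz, G. Giedke, L. M. K. Vandersypen, and J. I. Cirac, Phys. Rev. A \textbf{95}, 052335 (2017).
\bibitem{Jandura} S. Jandura, V. Srivastava, L. Pecorari, G. K. Brennen, and G. Pupillo, arXiv:2303.13127.
\bibitem{Kendall} M. J. H. Kendall, C. J. Watson, M. Ben Shem, and J. D. Breeze, arXiv:2609.24933.
\bibitem{Kastoryano} M. J. Kastoryano, F. Reiter, and A. S. S\o rensen, Phys. Rev. Lett. \textbf{106}, 090502 (2011).
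\bibitem{Borregaard} J. Borregaard, P. K\'om\'ar, E. M. Kessler, A. S. S\o rensen, and M. D. Lukin, Phys. Rev. Lett. \textbf{114}, 110502 (2015).
\bibitem{Rosenfeld} E. Rosenfeld, R. Riedinger, J. Gieseler, M. Schuetz, and M. D. Lukin, Phys. Rev. Lett. \textbf{126}, 250505 (2021), arXiv:2011.02623.
\bibitem{SM03} A. S. S\o rensen and K. M\o lmer, Phys. Rev. Lett. \textbf{91}, 097905 (2003).
\bibitem{Doultsinos} G. Doultsinos, A. Delakouras, and D. Petrosyan, arXiv:2512.13379.
\bibitem{Belovs} A. Belovs, S. Jeffery, and D. Yolcu, arXiv:2311.15873; A. Belovs and S. Jeffery, arXiv:2502.09249.
\bibitem{Nash} J. Nash, Ann. Math. \textbf{60}, 383 (1954).
\bibitem{Gidney} C. Gidney, arXiv:2311.10971.
\bibitem{Eisert} J. Eisert, K. Jacobs, P. Papadopoulos, and M. B. Plenio, Phys. Rev. A \textbf{62}, 052317 (2000).
\bibitem{Viola} L. Viola, S. Lloyd, and E. Knill, Phys. Rev. Lett. \textbf{83}, 4888 (1999).
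\bibitem{Childs} A. M. Childs and N. Wiebe, Quantum Inf. Comput. \textbf{12}, 901 (2012).
\bibitem{Bennett} C. H. Bennett, G. Brassard, S. Popescu, B. Schumacher, J. A. Smolin, and W. K. Wootters, Phys. Rev. Lett. \textbf{76}, 722 (1996).
\bibitem{Kafri} D. Kafri and J. M. Taylor, arXiv:1311.4558.
\bibitem{Li} A. Li, D. Miki, and Y. Chen, arXiv:2605.26215.
\bibitem{WM} H. M. Wiseman and G. J. Milburn, Phys. Rev. Lett. \textbf{70}, 548 (1993).
\end{thebibliography}

\end{document}
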